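\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\hk}{{\hat k}}

\begin{document}
\begin{center}
{\Large \bf Gaussian Eigenvalue Asymptotics for Periodic Edge Potentials:
a Short Proof and the Exact Constant}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} {\small Let $H_0$ be the Landau Hamiltonian with magnetic field $b>0$, to which a bounded $\cT$-periodic potential depending on one coordinate is added. Let $V \geq 0$ be bounded, compactly supported, and bounded away from zero on some open set. Consider a gap of $\sigma(H_0)$ whose lower edge is attained by the band function at $A$ points per period, all non-degenerate. Miranda and Raikov proved that the number of eigenvalues of $H_0+V$ in the gap, at distance more than $\lambda$ from this edge, lies between two multiples of $|\ln \lambda|^{1/2}$ as $\lambda \downarrow 0$. We give a short elementary proof, which shows moreover that this number is always asymptotic to $\sqrt{2/b}\,A\,\cT^{-1}|\ln\lambda|^{1/2}$. The two effective Hamiltonian theorems of Miranda and Raikov are also recovered, under their original hypotheses.}

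\section{Introduction}

The unperturbed operator studied in this article is
$$
H_0 := -\frac{\partial^2}{\partial x^2} + \Big(-i\frac{\partial}{\partial y} - bx\Big)^2 + W(x),
$$
self-adjoint in $L^2(\R^2)$, where $b>0$ and $W \in L^\infty(\R;\R)$ has period $\cT>0$. The unitary Fourier transform ${\mathcal F}$ in the variable $y$ turns $H_0$ into the direct integral of the operators
$$
h(k) := -\frac{d^2}{dx^2} + (bx-k)^2 + W(x), \quad k \in \R.
$$
These form an analytic family with discrete simple spectrum $E_1(k) < E_2(k) < \ldots$, so the eigenvalues and the eigenprojections are real-analytic in $k$ (see \cite[Chapter VII]{K}). Translation by $\cT$ carries $h(k)$ into $h(k+\tau)$, where $\tau := b\cT$. Hence each $E_j$ is $\tau$-periodic, and $\sigma(H_0)$ is the union of the bands $[\cE_j^-,\cE_j^+] := E_j(\R)$. We fix once and for all an index $j$ such that
\begin{equation} \label{gap}
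\cE_j^- < \cE_j^+ < \cE_{j+1}^-,
\end{equation}
and denote by $A$ the number of points of $[0,\tau)$ at which $E_j = \cE_j^+$. By analyticity, $A$ is finite. We call the edge $\cE_j^+$ {\em non-degenerate} if $E_j''<0$ at all these points; in that case the first inequality in \eqref{gap} is automatic.

Let $0 \leq V \in L^\infty(\R^2)$ tend to zero at infinity. Then $V^{1/2}$ is $H_0$-compact by the diamagnetic inequality (see \cite{AHS}), and the spectrum of $H_0+V$ in the gap is discrete. The object of our study is
$$
\cN(\lambda) := \#\big\{\mbox{eigenvalues of $H_0+V$ in $(\cE_j^+ + \lambda, \cE_{j+1}^-)$}\big\}, \quad \lambda \downarrow 0,
$$
the eigenvalues being counted with multiplicity. Suppose that
\begin{equation} \label{supp}
C_- \chi_{\Omega_-} \leq V \leq C_+ \chi_{\Omega_+}
\end{equation}
with constants $C_\pm>0$ and non-empty bounded open sets $\Omega_\pm \subset \R^2$. For a non-degenerate edge, Miranda and Raikov \cite[Theorem 3.4]{MR} proved that
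\begin{equation} \label{old}
\frac{\sqrt2}{\sqrt b\, \cT}\, {\mathcal C}(\Omega_-) \leq
\liminf_{\lambda \downarrow 0} \frac{\cN(\lambda)}{|\ln\lambda|^{1/2}} \leq
\limsup_{\lambda \downarrow 0} \frac{\cN(\lambda)}{|\ln\lambda|^{1/2}} \leq
\frac{\sqrt2}{\sqrt b\, \cT}\, A.
\end{equation}
Here ${\mathcal C}(\Omega_-) \in (0,1]$ is the supremum of $\lceil 2\pi/(\tau |J|)\rceil^{-1}$ over the closed vertical segments $J \subset \Omega_-$ of positive length. Bounds of the same order had been found for monotone $W$ in \cite{BMR}, while for $W=0$ the order is $|\ln \lambda|/\ln|\ln\lambda|$ (see \cite{RW}).

Our purpose is to give a simpler proof of \eqref{old}. It starts, as in \cite{MR}, from the Birman--Schwinger principle and the removal of the other bands, and it leads to the same effective operator. It differs in three respects.
\begin{itemize}
\item In \cite{MR} the effective operator is reached through a chain of intermediate operators, a matrix-valued Schr\"odinger operator, and its Green function, with three Hilbert--Schmidt estimates on the way. We replace each generalized eigenfunction of $H_0$ by the one at the nearest maximum of $E_j$. The error is controlled by one operator which does not depend on $\lambda$, and only a scalar integral remains to be computed. This is a quadratic-form version of the familiar separation of the threshold singularity in dimension one (see \cite{S}).
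\item The Gaussian decay of the eigenfunctions of $h(k)$ is taken in \cite{MR} from the asymptotic theory of \cite{KKP}. We obtain it in a few lines, for every bounded $W$, by the classical comparison argument.
\item The lower bound in \cite{MR} discards frequencies until the remaining exponentials are orthogonal, and this produces ${\mathcal C}(\Omega_-)$. We keep all frequencies in $[-R,R]$. Their lack of orthogonality costs a factor $e^{O(R\ln R)}$, which is negligible against the Gaussian $e^{-R^2/b}$.
\end{itemize}
As a result, the upper bound in \eqref{old} turns out to be the exact limit. This was shown in \cite{MR} when $A = {\mathcal C}(\Omega_-) = 1$; we do not know of an earlier proof in the other cases.

Section \ref{s2} collects the facts about $h(k)$ that we need. The results are stated in Section \ref{s3}, the principal one being Theorem \ref{main}, and are proved in Section \ref{s4}.

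\section{Basic properties of the fibre operators} \label{s2}

Set
$$
\omega(k) := \cE_j^+ - E_j(k) \geq 0, \qquad \cK := \{\kappa \in \R \, | \, \omega(\kappa) = 0\}.
$$
The set $\cK$ is $\tau$-periodic with $A$ points per period. Let $d>0$ be the least distance between two of its points. For $k \in \R$ let $\hk$ be the point of $\cK$ nearest to $k$ (the left one if there are two), and put $I_\kappa := \{k \, | \, \hk = \kappa\}$ for $\kappa \in \cK$. If the edge is non-degenerate, then $\mu_\kappa := \omega''(\kappa)/2 > 0$, and Taylor's formula and periodicity give, with some $c>0$,
\begin{equation} \label{quad}
\omega(k) \geq c\,(k-\hk)^2, \quad k \in \R; \qquad
\omega(\kappa+p) = \mu_\kappa p^2 + o(p^2), \quad p \to 0, \ \kappa \in \cK.
\end{equation}
Non-degeneracy is not needed in the rest of this section.

Let $\pi(k)$ be the eigenprojection of $h(k)$ for $E_j(k)$. If $\psi_0$ is a real unit vector in ${\rm Ran}\,\pi(k_0)$, then for $k$ near $k_0$ the real unit vectors in ${\rm Ran}\,\pi(k)$ are $\pm\pi(k)\psi_0/\|\pi(k)\psi_0\|$. Matching the signs on overlapping intervals, we get real normalized eigenfunctions $\psi(\cdot\,;k) \in L^2(\R)$ which depend smoothly on $k \in \R$. They satisfy
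\begin{equation} \label{cov}
\psi(x+\cT;k+\tau) = \pm\,\psi(x;k),
\end{equation}
where, by continuity, the sign is independent of $k$.

\begin{lemma} \label{weight}
Let $m>1$, and let $a(x,k)$ be any of the functions
$$
\psi(x;k), \qquad \psi(x;\hk), \qquad \frac{\psi(x;k) - \psi(x;\hk)}{k-\hk}.
$$
Then $\int_{\R^2} (1+|x|)^{-m} a(x,k)^2\, dx\,dk < \infty$.
\end{lemma}

\begin{proof}
By \eqref{cov} we have $a(x+\cT,k+\tau)^2 = a(x,k)^2$. Hence the integral equals
$$
\int_0^\tau \int_\R \sum_{l \in \Z} (1+|x+l\cT|)^{-m}\, a(x,k)^2\, dx\,dk.
$$
The sum is bounded in $x$, and $\|a(\cdot,k)\|_{L^2(\R)}$ is bounded on $[0,\tau]$ because $k \mapsto \psi(\cdot\,;k)$ is smooth.
\end{proof}

\begin{lemma} \label{gauss}
Uniformly for $x$ in bounded sets, we have
$$
\psi(x;\kappa)^2 = e^{-\kappa^2/b + o(\kappa^2)}, \quad \kappa \in \cK, \quad |\kappa| \to \infty.
$$
\end{lemma}

\begin{proof}
Write $\kappa = k + l\tau$ with $k$ in the finite set $\cK \cap [0,\tau)$. Then $\psi(x;\kappa)^2 = \psi(x-l\cT;k)^2$ and $l\cT = \kappa/b + O(1)$. So it suffices to show that, for fixed $k$,
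\begin{equation} \label{tail}
\ln|\psi(x;k)| = -bx^2/2 + o(x^2), \quad x \to \pm\infty.
\end{equation}
We treat $x \to +\infty$; the other case follows by reflection. We have $\psi'' = q\psi$ almost everywhere, with $q(x) = b^2x^2 + O(x)$. Pick $0<\alpha<b<\beta$. A non-trivial solution cannot vanish on an interval, so there is $x_0$ such that $\psi(x_0) \neq 0$ and
$$
0 < \alpha^2x^2 - \alpha \leq q(x) \leq \beta^2x^2 - \beta, \quad x \geq x_0.
$$
Put $u := \psi/\psi(x_0)$ and $u_\gamma(x) := e^{-\gamma(x^2-x_0^2)/2}$, so that $u_\gamma'' = (\gamma^2x^2-\gamma)u_\gamma$. Each of the functions $w = u-u_\alpha$ and $w = u_\beta-u$ lies in $L^2(x_0,\infty)$, vanishes at $x_0$, and satisfies $w'' \geq qw$ on $(x_0,\infty)$. On a component of $\{x>x_0 \, | \, w(x)>0\}$, the function $w$ would be convex and would vanish at the left end, so it would increase. The component would then be unbounded, contrary to $w \in L^2$. Thus $w \leq 0$, that is, $u_\beta \leq u \leq u_\alpha$ on $[x_0,\infty)$. Letting $\alpha,\beta \to b$, we get \eqref{tail}.
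\end{proof}

\section{Main Results} \label{s3}

\subsection{Notation and auxiliary results}

For a compact self-adjoint operator $T$ and $s>0$, let $n_+(s;T)$ be the number of eigenvalues of $T$ greater than $s$. Given two families $S(\lambda)$, $T(\lambda)$ of such operators, we write $S \simeq T$ if for every $\theta>1$ there is a compact operator $K \geq 0$, {\em independent of $\lambda$}, such that for all small $\lambda>0$
$$
S(\lambda) \leq \theta\, T(\lambda) + K, \qquad T(\lambda) \leq \theta\, S(\lambda) + K.
$$
This relation is symmetric and transitive. Let $s>s'>0$ and take $\theta < s/s'$. The mini-max principle and Weyl's inequality give $n_+(s;S) \leq n_+(\theta s';\theta T) + n_+(s-\theta s';K)$. Thus $S \simeq T$ implies
\begin{equation} \label{weyl}
n_+(s;S(\lambda)) \leq n_+(s';T(\lambda)) + O(1), \quad \lambda \downarrow 0, \quad s>s'>0.
\end{equation}

For $f \in L^2(\R^2)$ put $[f] := \langle \cdot, f\rangle f$. This is a non-negative operator with trace $\|f\|^2$. For a measurable family $g = \{g_k\}_{k \in \R}$ in $L^2(\R^2)$ with $\int \|g_k\|^2 dk < \infty$, define the trace-class operators
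$$
Q_g(\lambda) := \frac{1}{2\pi} \int_\R \frac{[g_k]}{\omega(k)+\lambda}\, dk, \quad \lambda>0.
$$

\begin{lemma} \label{swap}
If two such families satisfy $\int_\R \|g_k - \tilde g_k\|^2\, \omega(k)^{-1} dk < \infty$, then $Q_g \simeq Q_{\tilde g}$.
\end{lemma}

\begin{proof}
For complex numbers we have $|z|^2 \leq \theta|\tilde z|^2 + \frac{\theta}{\theta-1}|z-\tilde z|^2$. Hence $[g_k] \leq \theta[\tilde g_k] + \frac{\theta}{\theta-1}[g_k-\tilde g_k]$, and the same holds with $g$ and $\tilde g$ exchanged. So we may take for $K$ the trace-class operator $\frac{\theta}{\theta-1}\int [g_k-\tilde g_k]\,\omega(k)^{-1}dk$.
\end{proof}

The next lemma is a crude inequality of Tur\'an type; much finer ones can be found in \cite{T,N}. Its proof uses Prony's classical device of annihilating exponentials by finite differences. Put $\cK_R := \cK \cap [-R,R]$ and
\begin{equation} \label{NR}
N(R) := \#\cK_R = 2AR/\tau + O(1).
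\end{equation}

\begin{lemma} \label{turan}
Let $J = (y_0,y_1)$ be a non-empty bounded interval. There is $C>0$ such that for all large $R$ and all sums $p(y) = \sum_{\kappa \in \cK_R} c_\kappa e^{i\kappa y}$ we have
$$
\int_J |p(y)|^2 dy \geq e^{-CR\ln R} \sum_{\kappa \in \cK_R} |c_\kappa|^2.
$$
\end{lemma}

\begin{proof}
Let $N := N(R)$, $t := R^{-2}$, and $(D_\kappa u)(y) := u(y+t) - e^{i\kappa t}u(y)$. Take $R$ so large that $Nt \leq |J|$ and $2Rt \leq \pi$. For $\kappa \in \cK_R$, with products over $\kappa' \in \cK_R \setminus \{\kappa\}$, we have
$$
\Big(\prod D_{\kappa'}\Big) p\,(y) = c_\kappa e^{i\kappa y} \prod \big(e^{i\kappa t} - e^{i\kappa' t}\big).
$$
The left side is a sum of $2^{N-1}$ translates $p(y+nt)$, $0 \leq n < N$, with coefficients of modulus one. Each factor of the product on the right has modulus at least $td/2$, since $td \leq t|\kappa-\kappa'| \leq \pi$. Taking norms in $L^2(y_0,y_0+t)$, we get
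$$
|c_\kappa| \leq R\,(4R^2/d)^{N-1}\, \|p\|_{L^2(J)}.
$$
Now square, sum over $\kappa$, and use $N = O(R)$.
\end{proof}

\subsection{Effective Hamiltonians}

In this subsection the edge is non-degenerate, and
\begin{equation} \label{decay}
0 \leq V(x,y) \leq C_0 (1+|x|)^{-m_1}(1+|y|)^{-m_2}, \qquad m_1>1, \quad m_2>1.
\end{equation}
Set
$$
f_k(x,y) := V(x,y)^{1/2}\,\psi(x;k)\,e^{iky}, \quad k \in \R.
$$
By Lemma \ref{weight}, the integrals $\int \|f_k\|^2 dk$ and $\int \|f_\hk\|^2dk$ are finite. Since $|I_\kappa| \geq d$, it follows that $\sum_{\kappa \in \cK}\|f_\kappa\|^2 < \infty$. Hence the operators
$$
M := \sum_{\kappa \in \cK} \mu_\kappa^{-1/2}\,[f_\kappa], \qquad
L(\lambda) := \frac{1}{2\pi} \sum_{\kappa \in \cK} \int_\R \frac{[e^{ipy}f_\kappa]}{\mu_\kappa p^2+\lambda}\, dp
$$
are of trace class.

\begin{theorem} \label{thM}
Let the edge be non-degenerate, and let \eqref{decay} hold with $m_2>3$. Then for every $\varepsilon \in (0,1)$, as $\lambda \downarrow 0$,
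$$
n_+\big(2(1+\varepsilon)\sqrt\lambda;M\big) + O(1) \leq \cN(\lambda) \leq n_+\big(2(1-\varepsilon)\sqrt\lambda;M\big) + O(1).
$$
\end{theorem}

\begin{theorem} \label{thL}
Let the edge be non-degenerate, and let \eqref{decay} hold. Then for every $\varepsilon \in (0,1)$, as $\lambda \downarrow 0$,
$$
n_+(1+\varepsilon;L(\lambda)) + O(1) \leq \cN(\lambda) \leq n_+(1-\varepsilon;L(\lambda)) + O(1).
$$
\end{theorem}

In the notation of \cite{MR} we have $M = {\mathcal G}_2{\mathcal G}_2^*$ and $L(\lambda) = {\mathcal G}_1(\lambda){\mathcal G}_1(\lambda)^*$, so these are respectively Theorems 3.3 and 3.1 of that paper. We prove them in Subsections \ref{ss41} and \ref{ss42}. Theorem \ref{thL} is included for completeness, and is not used below.

\subsection{Asymptotics of $\cN(\lambda)$ for compactly supported $V$}

\begin{theorem} \label{main}
Let $W \in L^\infty(\R;\R)$ be $\cT$-periodic. Assume that \eqref{gap} holds, that the edge $\cE_j^+$ is non-degenerate, and that $V$ is a measurable function satisfying \eqref{supp}. Then
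$$
\lim_{\lambda \downarrow 0} \frac{\cN(\lambda)}{|\ln\lambda|^{1/2}} = \frac{\sqrt2}{\sqrt b\,\cT}\,A.
$$
\end{theorem}

The proof is given in Subsection \ref{ss43}. Since ${\mathcal C}(\Omega_-) \leq 1 \leq A$, the theorem contains \eqref{old}. The lower bound also holds at degenerate edges, as we show in Subsection \ref{ss44}. This sharpens \cite[Corollary 3.5]{MR}, which asserts that the lower limit below is positive.

\begin{corollary} \label{cor}
Assume \eqref{gap}. Let $V \in L^\infty(\R^2)$ tend to zero at infinity and satisfy the lower bound in \eqref{supp}. Then
$$
\liminf_{\lambda \downarrow 0} \frac{\cN(\lambda)}{|\ln\lambda|^{1/2}} \geq \frac{\sqrt2}{\sqrt b\,\cT}\,A.
$$
\end{corollary}

\section{Proofs of the Main Results} \label{s4}

\subsection{Proof of Theorem \ref{thM}} \label{ss41}

Put $B(\lambda) := V^{1/2}(\cE_j^+ + \lambda - H_0)^{-1}V^{1/2}$. We use the Birman--Schwinger principle in a gap (see e.g. \cite{P}): for $0<\lambda<\lambda'<\cE_{j+1}^- - \cE_j^+$, the number of eigenvalues of $H_0+V$ in $(\cE_j^+ + \lambda, \cE_j^+ + \lambda']$ equals $n_+(1;B(\lambda)) - n_+(1;B(\lambda'))$. This number is bounded uniformly in $\lambda'$, so $\cN(\lambda)$ is finite. Fixing $\lambda'$, we get
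\begin{equation} \label{bs}
\cN(\lambda) = n_+(1;B(\lambda)) + O(1), \quad \lambda \downarrow 0.
\end{equation}
Let $f := \{f_k\}_{k\in\R}$ and $\hat f := \{f_\hk\}_{k\in\R}$. By \eqref{bs} and \eqref{weyl}, the theorem follows from
\begin{equation} \label{chain}
B(\lambda) \simeq Q_f(\lambda) \simeq Q_{\hat f}(\lambda) \simeq \frac{M}{2\sqrt\lambda}.
\end{equation}
We check the three relations in turn.

\medskip

{\em Step 1.} Let $P := {\mathcal F}^* \int_\R^\oplus \pi(k)\,dk\, {\mathcal F}$. The fibre decomposition of $H_0$ gives
$$
V^{1/2}(\cE_j^+ + \lambda - H_0)^{-1} P\, V^{1/2} = Q_f(\lambda) \geq 0.
$$
The spectrum of $H_0$ on ${\rm Ker}\,P$ is the union of the other bands. This closed set does not contain $\cE_j^+$: the higher bands are excluded by \eqref{gap}, and $\max E_i < \max E_j$ for $i<j$. Hence, with $\gamma := 1+\|W\|_{L^\infty}$, we have $|\cE_j^+ + \lambda - t|^{-1} \leq C(t+\gamma)^{-1}$ for all $t$ in this set and all small $\lambda$. By the spectral theorem,
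$$
\pm\big(B(\lambda) - Q_f(\lambda)\big) \leq C\, V^{1/2}(H_0+\gamma)^{-1}V^{1/2}.
$$
The right side is compact, so $B \simeq Q_f$.

\medskip

{\em Step 2.} We have the pointwise bound
\begin{equation} \label{point}
\frac{|f_k - f_\hk|}{|k-\hk|} \leq V^{1/2}\left( \left|\frac{\psi(x;k)-\psi(x;\hk)}{k-\hk}\right| + |y|\,|\psi(x;\hk)| \right).
\end{equation}
Since $m_1>1$ and $m_2>3$, Lemma \ref{weight} shows that the right side is square integrable in $(x,y,k)$. By \eqref{quad} and Lemma \ref{swap}, $Q_f \simeq Q_{\hat f}$.

\medskip

{\em Step 3.} The family $\hat f$ is constant on each $I_\kappa$, so
$$
Q_{\hat f}(\lambda) = \sum_{\kappa \in \cK} [f_\kappa]\; \frac{1}{2\pi}\int_{I_\kappa} \frac{dk}{\omega(k)+\lambda}.
$$
Substitute $k = \kappa + \sqrt\lambda\, t$. By \eqref{quad} and dominated convergence,
$$
\lim_{\lambda \downarrow 0} \frac{\sqrt\lambda}{2\pi} \int_{I_\kappa} \frac{dk}{\omega(k)+\lambda} = \frac{1}{2\pi}\int_\R \frac{dt}{\mu_\kappa t^2+1} = \frac{1}{2\sqrt{\mu_\kappa}}.
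$$
By periodicity there are at most $A$ different integrals here. So $Q_{\hat f}(\lambda)$ lies between $(1 \pm o(1))M/(2\sqrt\lambda)$, and \eqref{chain} is proved. \qed

\subsection{Proof of Theorem \ref{thL}} \label{ss42}

Put $g_k := V^{1/2}\psi(x;\hk)e^{iky} = e^{i(k-\hk)y}f_\hk$. If $f_\hk$ is replaced by $g_k$ in \eqref{point}, the term containing $|y|$ disappears. Hence Steps 1 and 2 give $B \simeq Q_g$ as soon as $m_2>1$. Now $Q_g(\lambda)$ is given by the formula which defines $L(\lambda)$, with the weight
$$
\frac{\chi_{I_\kappa}(\kappa+p)}{\omega(\kappa+p)+\lambda} \qquad \mbox{in place of} \qquad \frac{1}{\mu_\kappa p^2+\lambda}.
$$
Let $\theta>1$. By \eqref{quad} and periodicity, there is $\delta>0$ such that for $|p|<\delta$ the ratio of the two weights lies in $[\theta^{-1},\theta]$, for all $\kappa$ and $\lambda$. For $|p| \geq \delta$ both weights are at most $Cp^{-2}$. So the inequalities defining $Q_g \simeq L$ hold with
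$$
K = C\sum_{\kappa \in \cK}\int_{|p| \geq \delta} [e^{ipy}f_\kappa]\,\frac{dp}{p^2}, \qquad
{\rm Tr}\,K = \frac{2C}{\delta}\sum_{\kappa \in \cK}\|f_\kappa\|^2 < \infty.
$$
Thus $B \simeq L$, and we conclude by \eqref{bs} and \eqref{weyl}. \qed

\subsection{Proof of Theorem \ref{main}} \label{ss43}

Let $\nu_1 \geq \nu_2 \geq \ldots$ be the eigenvalues of $M$. We claim that, as $R \to \infty$,
\begin{equation} \label{two}
\nu_{N(R)+1} \leq e^{-R^2/b + o(R^2)}, \qquad \nu_{N(R)} \geq e^{-R^2/b + o(R^2)}.
\end{equation}
The terms of $M$ with $\kappa \in \cK_R$ add up to an operator of rank at most $N(R)$. Since $V$ is bounded and compactly supported, Lemma \ref{gauss} gives
$$
\nu_{N(R)+1} \leq \sum_{\kappa \in \cK \setminus \cK_R} \mu_\kappa^{-1/2}\|f_\kappa\|^2
\leq \sum_{\kappa \in \cK \setminus \cK_R} e^{-\kappa^2/b+o(\kappa^2)} = e^{-R^2/b+o(R^2)}.
$$
For the second bound, write $M = GG^*$, where $G : \ell^2(\cK) \to L^2(\R^2)$ is given by $Gc := \sum \mu_\kappa^{-1/4}c_\kappa f_\kappa$. Choose any open rectangle $I \times J \subset \Omega_-$. For $c$ supported in $\cK_R$, we apply Lemma \ref{turan} at each fixed $x \in I$ and obtain
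\begin{align*}
\|Gc\|^2 &\geq C_- \int_I \int_J \Big|\sum_{\kappa \in \cK_R} \mu_\kappa^{-1/4} c_\kappa\, \psi(x;\kappa)\, e^{i\kappa y}\Big|^2 dy\,dx \\
&\geq C_-\, e^{-CR\ln R} \sum_{\kappa \in \cK_R} \mu_\kappa^{-1/2}|c_\kappa|^2 \int_I \psi(x;\kappa)^2 dx
\;\geq\; e^{-R^2/b+o(R^2)}\,\|c\|^2.
\end{align*}
The last inequality follows from Lemma \ref{gauss} and the fact that no $\psi(\cdot\,;\kappa)$ vanishes identically on $I$. These sequences $c$ form a space of dimension $N(R)$, and $G^*G$ has the same non-zero eigenvalues as $M$. The mini-max principle now yields the second bound in \eqref{two}.

Fix $\eta \in (0,1)$ and put $R_\pm := (1\pm\eta)\sqrt{b\,|\ln s|}$. For small $s>0$, \eqref{two} gives $\nu_{N(R_+)+1} < s < \nu_{N(R_-)}$, and so $N(R_-) \leq n_+(s;M) \leq N(R_+)$. Using \eqref{NR} with $\tau = b\cT$, and letting $\eta \downarrow 0$, we find that
\begin{equation} \label{count}
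\lim_{s \downarrow 0} \frac{n_+(s;M)}{|\ln s|^{1/2}} = \frac{2A}{\sqrt b\,\cT}.
\end{equation}
In Theorem \ref{thM} the number $s$ is a constant multiple of $\sqrt\lambda$, so $|\ln s| = \frac12|\ln\lambda| + O(1)$. Theorem \ref{main} follows. \qed

\subsection{Proof of Corollary \ref{cor}} \label{ss44}

Replacing $V$ by $C_-\chi_{\Omega_-}$ changes $B(\lambda)$ into $\rho B(\lambda)\rho$, where $\rho$ is a function with $0 \leq \rho \leq 1$. By the mini-max principle, this does not increase $n_+(1;B(\lambda))$. In view of \eqref{bs}, we may therefore assume that $V = C_-\chi_{\Omega_-}$.

Step 1 did not use non-degeneracy, so $B \simeq Q_f$. By Taylor's formula, $\omega(k) \leq \omega_0(k) := \mu\,(k-\hk)^2$ for some $\mu>0$. Let $Q_f^0$ and $M_0$ be defined as $Q_f$ and $M$, with $\omega_0$ in place of $\omega$ and with all $\mu_\kappa$ equal to $\mu$. Then $Q_f \geq Q_f^0$. The function $\omega_0$ is $\tau$-periodic and satisfies \eqref{quad}, so Steps 2 and 3 give $Q_f^0 \simeq M_0/(2\sqrt\lambda)$. By \eqref{bs} and \eqref{weyl},
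$$
\cN(\lambda) \geq n_+(2;Q_f^0(\lambda)) + O(1) \geq n_+(6\sqrt\lambda;M_0) + O(1).
$$
The proof of \eqref{count} applies to $M_0$ without change, and gives the result. \qed

\begin{thebibliography}{99}

\bibitem{AHS} {\sc J. Avron, I. Herbst, B. Simon}, {\em Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. {\bf 45} (1978), 847--883.

\bibitem{BMR} {\sc V. Bruneau, P. Miranda, G. Raikov}, {\em Discrete spectrum of quantum Hall effect Hamiltonians I. Monotone edge potentials}, J. Spectr. Theory {\bf 1} (2011), 237--272.

\bibitem{K} {\sc T. Kato}, {\em Perturbation Theory for Linear Operators}, Springer, New York, 1966.

\bibitem{KKP} {\sc M. Klein, E. Korotyaev, A. Pokrovski}, {\em Spectral asymptotics of the harmonic oscillator perturbed by bounded potentials}, Ann. Henri Poincar\'e {\bf 6} (2005), 747--789.

\bibitem{MR} {\sc P. Miranda, G. Raikov}, {\em Discrete spectrum of quantum Hall effect Hamiltonians II. Periodic edge potentials}, Asymptot. Anal. {\bf 79} (2012), 325--345. Statements are numbered as in arXiv:1101.1079.

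\bibitem{N} {\sc F. L. Nazarov}, {\em Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. {\bf 5} (1994), 663--717.

\bibitem{P} {\sc A. Pushnitski}, {\em Operator theoretic methods for the eigenvalue counting function in spectral gaps}, Ann. Henri Poincar\'e {\bf 10} (2009), 793--822; arXiv:0809.4365.

\bibitem{RW} {\sc G. D. Raikov, S. Warzel}, {\em Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. {\bf 14} (2002), 1051--1072.

\bibitem{S} {\sc B. Simon}, {\em The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics {\bf 97} (1976), 279--288.

\bibitem{T} {\sc P. Tur\'an}, {\em On a New Method of Analysis and its Applications}, Wiley, New York, 1984.

\end{thebibliography}
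\end{document}
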